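\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\kk}{\Bbbk}
\newcommand{\C}{\mathtt{C}}
\newcommand{\D}{\mathtt{D}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Ht}{\widetilde{H}}
\newcommand{\hdim}{\dim_{\mathtt h}}
\newcommand{\vcdim}{\dim_{\mathrm{VC}}}
\DeclareMathOperator{\LR}{LR}
\DeclareMathOperator{\pLR}{LR_{prop}}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rank}{rank}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{introA}{Theorem \ref{thm:main}}
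\newtheorem*{introB}{Corollary \ref{cor:improper}}
\newtheorem*{introC}{Theorem \ref{thm:product}}
\newtheorem*{introD}{Theorem \ref{thm:undecidable}}

\title{Replicable learning of function classes via homological dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The homological dimension of a class of Boolean functions is the projective dimension of a monomial ideal attached to the class. It was introduced by Yang as an upper bound for the VC dimension. We show that it characterizes replicable proper learning. For every function class on a finite set, the least list size of a list replicable proper learner is one more than the largest homological dimension, over all fields, of a subclass obtained by fixing one value. In particular this list size is computable, and it exceeds the homological dimension of the class, maximized over fields, by at most one. We deduce exact list sizes for classes arising from matroids and polyhedral complexes, and we use torsion to show that the proper list size is not additive under products. In contrast, the list size for improper learning of finite partial function classes is not computable.
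\end{abstract}

\maketitle

\section{Introduction}

Fix $n\ge 1$ and write $[n]=\{0,\dots,n-1\}$. By a \emph{function class} we mean a nonempty set $\C$ of functions $[n]\to[2]$. A learning algorithm sees random examples $(i,f(i))$ of an unknown $f\in\C$ and has to return a function close to $f$. Two runs on independent samples may both be accurate and still return different functions, and in general this cannot be avoided. One is led to ask:
\begin{center}
\it how many different answers must an accurate algorithm be allowed to give,

if its answers are required to lie in $\C$?
\end{center}

To make this precise, call a probability distribution $p$ on $[n]\times[2]$ \emph{realizable} if it is supported on the graph of a member of $\C$. The \emph{error} of a function $g$ is $\err_p(g):=p\{(i,b)\mid g(i)\ne b\}$. A \emph{learner} is a possibly randomized rule that turns a fixed number of independent examples from $p$ into a function $[n]\to[2]$. It is \emph{proper} if it always returns a member of $\C$.

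\begin{defn}\label{defn:LR}
A learner is \emph{$(\varepsilon,\delta,\ell)$-list replicable} if for every realizable $p$ there is a list of at most $\ell$ functions, each of error less than $\varepsilon$, that contains the output with probability at least $1-\delta$. The \emph{list replicability number} $\LR(\C)$ is the least $\ell$ for which such a learner exists for all $\varepsilon,\delta>0$. Allowing only proper learners gives the \emph{proper list replicability number} $\pLR(\C)$.
\end{defn}

List replicability was introduced in \cite{CMY23,DPVV23}, following the work on replicability in \cite{ILPS22}. Its reciprocal is the optimal \emph{global stability} \cite{CMY23}, the parameter through which online learning is linked to private learning \cite{BLM20}. Chase, Moran and Yehudayoff \cite{CMY23} bounded $\LR$ below by the VC dimension, and $\pLR$ below in terms of the hollow star number; see also \cite{CCMY24,BHH26b}. The number $\LR$ has been reformulated as the least overlap of certain covers of the space of realizable distributions \cite{CCMY24,BHH25}. Blondal, Hatami, Hatami, Lalov and Tretiak used this to compute it for extremal classes \cite{BHH25}, and later gave combinatorial upper bounds for general classes \cite{BHH26a}. To our knowledge, no formula valid for all classes was known for either number.

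\medskip
In this paper we find such a formula for $\pLR$ in the homological theory of functions of Yang \cite{Yan17}. That theory attaches to $\C$ a simplicial complex $\Diamond_\C$ and, for each field $\kk$, a squarefree monomial ideal $I^\star_\C$; see \S\ref{sec:suboplex}.

\begin{thm}[{\cite[Theorem 3.11]{Yan17}}]
Let the \emph{homological dimension} $\hdim^\kk\C$ be the projective dimension of $I^\star_\C$. Then $\vcdim\C\le\hdim^\kk\C$.
\end{thm}

Chen, Eur, Yang and Zhang \cite{CEYZ19} computed the Betti numbers of $I^\star_\C$ for intersection-closed classes and found large families for which the two dimensions agree. In general the gap is unbounded, and it has not been clear what the homological dimension itself measures about learning. Our main result answers this. For $v=(i,b)$ put $\C_v:=\{f\in\C\mid f(i)=b\}$, and define
\[
\hdim^\ZZ\C:=\max_{\kk}\,\hdim^\kk\C,\qquad
\lambda(\C):=\max_{v\,:\,\C_v\neq\emptyset}\hdim^\ZZ\C_v .
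\]

\begin{introA}
Every function class $\C$ satisfies
\[
\pLR(\C)=\lambda(\C)+1,\qquad\text{and hence}\qquad \hdim^\ZZ\C\le\pLR(\C)\le\hdim^\ZZ\C+1 .
\]
\end{introA}

The lower bound already holds at accuracy $\varepsilon=1/(2\lambda(\C))$, independently of $n$. It also shows that the optimal global stability of a proper learner is $1/(\lambda(\C)+1)$. The theorem can be viewed as a finite counterpart of Alexandroff's theorem that covering dimension and integral cohomological dimension agree for finite-dimensional compacta \cite{Ale32}. The optimal learner is built by induction over an order complex, in the spirit of Bestvina's construction for Coxeter groups \cite{Bes93}.

The same arguments bound the unrestricted number from both sides.

\begin{introB}
For all function classes $\C\subseteq\C'$ on $[n]$,
\[
1+\max_{v\,:\,\C_v\ne\emptyset}\vcdim\C_v\ \le\ \LR(\C)\ \le\ 1+\lambda(\C').
\]
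\end{introB}

This contains the computation of \cite{BHH25} for extremal classes (Remark \ref{rem:extremal}). Combined with the resolutions of \cite{CEYZ19}, it determines $\LR$ exactly for the flats of any matroid, and for conjunctions of literals, of parity functions, and of polynomials over $\FF_2$ of bounded degree (\S\ref{sec:intersection} and \S\ref{sub:conj}).

\medskip
In \S\ref{sec:cs} we also consider learning several functions at once. The number $\LR$ is subadditive under products \cite{BHH26a}, and for two extremal classes it is additive up to an error of at most one \cite{Zha26}. For proper learning we obtain the following.

\begin{introC}
Every function class satisfies $\lim_{m\to\infty}\pLR(\C^m)/m=\hdim^\ZZ\C$. On the other hand, for each $m\ge1$ there are classes $\C,\D$ with $\pLR(\C),\pLR(\D)\ge 4m$ and $\pLR(\C\times\D)\le 7m+1$.
\end{introC}

Finally, the proof of Theorem \ref{thm:main} applies equally to classes of partial functions. In that generality there can be no computable formula for improper learners.

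\begin{introD}
No algorithm decides whether a given finite class $\C$ of partial functions has $\LR(\C)\le3$.
\end{introD}

We do not determine $\LR$ for all classes of total functions, and we do not know whether it is computable for them. Nor do we control how the sample size of the optimal learner depends on $\C$.

\section{Suboplexes and Leray numbers}\label{sec:suboplex}

All simplicial complexes are finite and contain the empty face. For a complex $K$, we write $K[W]$ for the subcomplex induced on a set $W$, and $\lk_K\tau$ for the link of a face $\tau$. We regard the geometric realization $|K|$ as the set of probability vectors whose support is a face, and write $e_v$ for the point mass at $v$. We identify a function with its graph, which is a subset of $V:=[n]\times[2]$.

\begin{defn}[\cite{Yan17,CEYZ19}]
The \emph{suboplex} $\Diamond_\C$ is the simplicial complex whose facets are the members of $\C$. The ideal $I^\star_\C\subseteq\kk[x_v\mid v\in V]$ is generated by the monomials $\prod_{v\notin f}x_v$ for $f\in\C$.
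\end{defn}

Thus $|\Diamond_\C|$ is exactly the space of realizable distributions. For a face $\tau$ we put $\C_\tau:=\{f\in\C\mid\tau\subseteq f\}$, and we abbreviate $\lk_{\Diamond_\C}\tau$ to $\lk\tau$.

\begin{defn}
The \emph{Leray number} $L_\kk(K)$ is the least $j\ge0$ such that $\Ht_i(K[W];\kk)=0$ for all $W$ and all $i\ge j$.
\end{defn}

We use two standard facts.

\begin{prop}\label{prop:standard}
Let $K$ be a simplicial complex and $\C$ a function class.
\begin{enumerate}
\item \cite[Proposition 3.1]{KM06} $L_\kk(K)$ is the least $j\ge0$ such that $\Ht_i(\lk_K\tau;\kk)=0$ for all faces $\tau$ and all $i\ge j$.
\item \cite[Corollary 1.40]{MS05} The Betti number $\beta_{i,m}(I^\star_\C)$ equals $\dim_\kk\Ht_{i-1}(\lk\tau;\kk)$ if $m=\prod_{v\notin\tau}x_v$ for a face $\tau$ of $\Diamond_\C$, and is zero for all other monomials $m$.
\end{enumerate}
In particular $\hdim^\kk\C=L_\kk(\Diamond_\C)$.
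\end{prop}

\begin{lem}\label{lem:lambda}
Let $\C$ be a function class.
\begin{enumerate}
\item $\hdim^\kk\C_v=L_\kk(\lk v)$ for every vertex $v$ of $\Diamond_\C$.
\item $\lambda(\C)$ is the least $j\ge0$ such that $\Ht_i(\lk\tau;\kk)=0$ for all \emph{nonempty} faces $\tau$, all $i\ge j$ and all fields $\kk$. Equivalently, it is the largest $i$ such that, over some field, $\beta_{i,m}(I^\star_\C)\ne0$ for some $m\ne\prod_{v\in V}x_v$.
\item $\hdim^\ZZ\C-1\le\lambda(\C)\le\hdim^\ZZ\C$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The suboplex of $\C_v$ is the cone over $\lk v$ with apex $v$. Its induced subcomplexes either contain $v$ and are contractible, or are induced subcomplexes of $\lk v$.

(2) The links of faces in $\lk v$ are the links in $\Diamond_\C$ of the faces containing $v$. Now apply (1) and Proposition \ref{prop:standard}.

(3) The upper bound follows from (2). For the lower bound, suppose $L:=L_\kk(\Diamond_\C)\ge2$, and choose $W$ minimal with $\Ht_{L-1}(\Diamond_\C[W];\kk)\ne0$. Pick $v\in W$; it is a vertex of $\Diamond_\C$ by minimality. Put $X=(\lk v)[W\setminus\{v\}]$. Then $\Diamond_\C[W]$ is the union of $\Diamond_\C[W\setminus\{v\}]$ and a cone over $X$, and these meet in $X$. By minimality and the Mayer--Vietoris sequence, $\Ht_{L-1}(\Diamond_\C[W];\kk)$ injects into $\Ht_{L-2}(X;\kk)$. Hence $L_\kk(\lk v)\ge L-1$.
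\end{proof}

\begin{rem}\label{rem:integral}
By the universal coefficient theorem, $\Ht_i(K;\kk)=0$ for all $i\ge j$ and all fields $\kk$ if and only if $\Ht_i(K;\ZZ)=0$ for all $i\ge j$ and $\Ht_{j-1}(K;\ZZ)$ is torsion-free. So $\lambda(\C)$ can be computed by integer linear algebra. The same condition implies that $\Ht^i(K;G)=0$ for all $i\ge j$ and all abelian groups $G$.
\end{rem}

\section{Learners and selectors}\label{sec:selectors}

We next replace learners by continuous maps. This section rephrases, in the form we need, the descriptions of list replicability in \cite{CMY23,CCMY24,BHH25}.

For a set $\D$ of functions, let $\Sigma_j(\D)$ be the $j$-skeleton of the simplex with vertex set $\D$. Its points are the probability vectors on $\D$ with at most $j+1$ nonzero entries.

\begin{defn}
An \emph{$\varepsilon$-selector of dimension $j$} for $\C$, with values in $\D$, is a continuous map $\alpha:|\Diamond_\C|\to|\Sigma_j(\D)|$ such that $\err_p(g)<\varepsilon$ whenever $g\in\supp\alpha(p)$.
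\end{defn}

\begin{lem}\label{lem:selector}
Let $\varepsilon>0$ and $j\ge0$.
\begin{enumerate}
\item Let $\alpha$ be an $\varepsilon$-selector of dimension $j$ with values in $\D$. Choose $\gamma>0$ so that $\|p-q\|_1\le\gamma$ implies $\|\alpha(p)-\alpha(q)\|_\infty<1/(j+1)$. Then for each $\delta\in(0,1)$ there is a deterministic $(\varepsilon,\delta,j+1)$-list replicable learner with outputs in $\D$ that uses $O(\gamma^{-2}(n+\log(1/\delta)))$ examples.
\item Consider a learner with outputs in $\D$. Suppose that, for every realizable $p$, it returns some function of error less than $\varepsilon$ with probability greater than $1/(j+2)$. Then $\C$ has an $\varepsilon$-selector of dimension $j$ with values in $\D$.
\end{enumerate}
The hypothesis of (2) holds for every $(\varepsilon,\delta,j+1)$-list replicable learner with $\delta<1/(j+2)$.
\end{lem}

\begin{proof}
(1) A suitable $\gamma$ exists by uniform continuity. The empirical distribution $q$ of the sample lies in $|\Diamond_\C|$. With the stated number of examples, $\|p-q\|_1\le\gamma$ with probability at least $1-\delta$. The learner returns a function $g$ of largest weight in $\alpha(q)$. This weight is at least $1/(j+1)$, so $g\in\supp\alpha(p)$ whenever $\|p-q\|_1\le\gamma$. Thus $\supp\alpha(p)$ serves as the list.

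(2) The probability $P_g(p)$ that the learner returns $g$ is a polynomial in $p$. Put
\[
u_g(p):=\max\Big\{0,\,P_g(p)-\frac1{j+2}\Big\}\cdot\max\{0,\,\varepsilon-\err_p(g)\}.
\]
At each $p$, at least one and at most $j+1$ of these continuous functions are nonzero. Dividing $(u_g)_{g\in\D}$ by its sum gives the selector.

For the last claim, some member of the list is returned with probability at least $(1-\delta)/(j+1)$, which exceeds $1/(j+2)$.
\end{proof}

\section{Lower bounds from cycles in links}\label{sec:lower}

A cycle in the link of a vertex obstructs selectors of small dimension, provided that it does not bound once the functions available to the learner are added.

\begin{thm}\label{thm:lower}
Let $\C\subseteq\D$ be function classes, $v$ a vertex of $\Diamond_\C$, and $W\subseteq V\setminus\{v\}$. Put
\[
X:=(\lk_{\Diamond_\C}v)[W],\qquad Y:=(\lk_{\Diamond_\D}v)[W].
\]
Suppose that the inclusion induces a nonzero map $\Ht_{j-1}(X;\kk)\to\Ht_{j-1}(Y;\kk)$ for some $j\ge1$ and some field $\kk$. Then $\C$ has no $\frac1{2j}$-selector of dimension $j-1$ with values in $\D$.
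\end{thm}

\begin{proof}
Suppose $\alpha$ is such a selector. For $x\in|X|$ let $p_x:=(e_v+x)/2$, and let $Z\subseteq|\Diamond_\C|$ be the union of the segments from $e_v$ to the points $p_x$. Every $p\in Z$ has $p(v)\ge1/2$, so every function in $\supp\alpha(p)$ contains $v$. Hence $\alpha$ maps $Z$ into $|N|$, where $N:=\Sigma_{j-1}(\D_v)$. Since $Z$ is contractible, the map
\[
a:|X|\to|N|,\qquad a(x):=\alpha(p_x),
\]
is null-homotopic. We will show that it is nonzero on $\Ht_{j-1}(-;\kk)$.

For a nonempty face $G$ of $N$, let $\tau(G):=W\cap\bigcap_{g\in G}g$. This is a face of $Y$, and $G\subseteq G'$ implies $\tau(G)\supseteq\tau(G')$. So the faces $G$ with $\tau(G)\ne\emptyset$ form a subcomplex $N'$ of $N$. Each $g\in\supp a(x)$ satisfies $x(W\setminus g)=2\err_{p_x}(g)<1/j$, and there are at most $j$ such $g$. Therefore
\begin{equation}\label{eq:mass}
x(\tau(G))>0\qquad\text{for every nonempty }G\subseteq\supp a(x).
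\end{equation}
In particular $a$ maps into $|N'|$.

Write $u_\sigma$ for the barycenter of a nonempty face $\sigma$. By barycentric subdivision, each $y\in|N'|$ is uniquely a convex combination $y=\sum_G w_G(y)\,u_G$ in which the faces with $w_G(y)>0$ form a chain. These faces are subsets of $\supp y$, and the functions $w_G$ are continuous. Define
\[
b(y):=\sum_G w_G(y)\,u_{\tau(G)} .
\]
If $G_0$ is the smallest face of the chain, then $b(y)$ is supported on $\tau(G_0)$. So $b:|N'|\to|Y|$ is a well-defined continuous map.

We claim that $b\circ a$ is homotopic to the inclusion $|X|\to|Y|$. Let $x|_\tau$ be the vector obtained from $x$ by setting the entries outside $\tau$ to zero. The vector
\[
\sum_G w_G(a(x))\;x|_{\tau(G)}
\]
depends continuously on $x$, and it is nonzero by \eqref{eq:mass}. Let $r(x)$ be its normalization to a probability vector. Then $r(x)$ is supported on $\supp x$. It is also supported on $\tau(G_0)$, where $G_0$ is the smallest face of the chain of $a(x)$. Hence the segment from $x$ to $r(x)$ and the segment from $r(x)$ to $b(a(x))$ both lie in $|Y|$. This proves the claim.

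By hypothesis, it follows that $a_*:\Ht_{j-1}(X;\kk)\to\Ht_{j-1}(N';\kk)$ is nonzero. As $N$ has no faces of dimension $j$, the map $\Ht_{j-1}(N';\kk)\to\Ht_{j-1}(N;\kk)$ is injective. This contradicts the fact that $a$ is null-homotopic in $|N|$.
\end{proof}

\section{Learners from order complexes}\label{sec:upper}

Throughout this section $j:=\lambda(\C)$. Let $\mathcal Q$ be the poset of nonempty faces of $\Diamond_\C$, and let $\Delta$ be its order complex. For $\tau\in\mathcal Q$, let $\Delta_{\ge\tau}$ and $\Delta_{>\tau}$ be the order complexes of the faces that contain $\tau$ and that strictly contain $\tau$. Then $\Delta_{\ge\tau}$ is a cone over $\Delta_{>\tau}$, and $\Delta_{>\tau}$ is the barycentric subdivision of $\lk\tau$. Put
\[
N_\tau:=|\Sigma_j(\C_\tau)| .
\]
Note that $N_\sigma\subseteq N_\tau$ whenever $\sigma\supseteq\tau$.

\begin{lem}\label{lem:null}
If $\tau\in\mathcal Q$ is not a facet, then every continuous map $|\lk\tau|\to N_\tau$ is null-homotopic.
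\end{lem}

\begin{proof}
Let $K=\lk\tau$. Links in $K$ are links of nonempty faces of $\Diamond_\C$. So $L_\kk(K)\le j$ for every field $\kk$, by Lemma \ref{lem:lambda}(2) and Proposition \ref{prop:standard}(1).

Suppose $j=0$. A minimal nonface among the vertices of $K$ would induce a sphere of dimension at least $0$, so $K$ is a simplex. Thus $\tau$ lies in only one facet, and $N_\tau$ is a point.

Suppose $j=1$. We first show that every component of $K$ is simply connected. If not, take a shortest closed edge path that is not null-homotopic. It has no repeated vertex and no chord, since otherwise it would split into two shorter closed paths, one of which is not null-homotopic. If it has length three, it does not bound a $2$-face. So $K$ induces a circle on the vertices of this path, contradicting $L_\kk(K)\le1$. Now $N_\tau$ is a connected graph. On each component of $K$ the map lifts to the universal cover of $N_\tau$, which is a tree. Hence the map is null-homotopic on each component, and so on $K$, because $N_\tau$ is connected.

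Suppose $j\ge2$. We use the following result of obstruction theory \cite[Corollary 4.73]{Hat02}: if $N$ is a simply connected CW complex and $(B,A)$ is a CW pair with $H^{i+1}(B,A;\pi_iN)=0$ for all $i$, then every map $A\to N$ extends to $B$. Take $A=|K|$, let $B$ be the cone over $A$, and take $N=N_\tau$. The groups in question are $\Ht^i(K;\pi_iN_\tau)$. They vanish for $i<j$, because the $j$-skeleton of a simplex is $(j-1)$-connected. They vanish for $i\ge j$ by Remark \ref{rem:integral}.
\end{proof}

\begin{prop}\label{prop:Phi}
There is a continuous map $\Phi:|\Delta|\to|\Sigma_j(\C)|$ such that $\Phi(|\Delta_{\ge\tau}|)\subseteq N_\tau$ for all $\tau\in\mathcal Q$.
\end{prop}

\begin{proof}
We treat the faces $\tau$ one at a time, in order of decreasing size, and define $\Phi$ on $|\Delta_{\ge\tau}|$ when $\tau$ is treated. If $\tau$ is a facet, then $|\Delta_{\ge\tau}|$ is a point, which we send to the function $\tau\in\C$. Otherwise, the part of $\Delta_{\ge\tau}$ on which $\Phi$ is already defined is exactly
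\[
\Delta_{>\tau}=\bigcup_{\sigma\supsetneq\tau}\Delta_{\ge\sigma},
\]
and $\Phi$ maps it into $\bigcup_{\sigma\supsetneq\tau}N_\sigma\subseteq N_\tau$. By Lemma \ref{lem:null}, this map extends to a map from the cone $|\Delta_{\ge\tau}|$ into $N_\tau$.
\end{proof}

We can now prove the main theorem.

\begin{thm}\label{thm:main}
Let $\C$ be a function class and $j=\lambda(\C)$.
\begin{enumerate}
\item For all $\varepsilon,\delta\in(0,1/2]$ there is a deterministic proper $(\varepsilon,\delta,j+1)$-list replicable learner. It uses $O(\varepsilon^{-2}\log(1/\delta))$ examples, where the implied constant depends only on $\C$.
\item Suppose $j\ge1$. For every proper learner there is a realizable $p$ such that no function of error less than $1/(2j)$ is returned with probability greater than $1/(j+1)$.
\end{enumerate}
Consequently $\pLR(\C)=\lambda(\C)+1$, and $\hdim^\ZZ\C\le\pLR(\C)\le\hdim^\ZZ\C+1$.
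\end{thm}

\begin{proof}
(1) For $p\in|\Diamond_\C|$ and $t\ge0$, let $p_{>t}:=\{v\mid p(v)>t\}$. Put $\eta:=\varepsilon/(2n)$. The support of $p$ has at most $n$ elements, so $p_{>\eta}$ is nonempty. Thus the sets $p_{>t}$ with $0\le t\le\eta$ form a chain in $\mathcal Q$ with least element $p_{>\eta}$, and we may define
\[
\psi(p):=\frac1\eta\int_0^\eta e_{p_{>t}}\,dt\ \in\ |\Delta_{\ge p_{>\eta}}| .
\]
The set of $t$ for which $p_{>t}\ne q_{>t}$ has measure at most $\|p-q\|_1$. Hence
\begin{equation}\label{eq:lip}
\|\psi(p)-\psi(q)\|_1\le\frac2\eta\,\|p-q\|_1 .
\end{equation}
Let $\alpha:=\Phi\circ\psi$, with $\Phi$ as in Proposition \ref{prop:Phi}. Every $g\in\supp\alpha(p)$ contains $p_{>\eta}$, so $\err_p(g)\le n\eta<\varepsilon$. Therefore $\alpha$ is an $\varepsilon$-selector of dimension $j$ with values in $\C$. The map $\Phi$ is uniformly continuous and does not depend on $\varepsilon$. By \eqref{eq:lip}, Lemma \ref{lem:selector}(1) applies with $\gamma=\kappa\varepsilon$ for a constant $\kappa>0$ depending only on $\C$.

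(2) By Lemma \ref{lem:lambda}(1) there are a vertex $v$, a set $W\subseteq V\setminus\{v\}$ and a field $\kk$ with $\Ht_{j-1}((\lk v)[W];\kk)\ne0$. Theorem \ref{thm:lower} with $\D=\C$ shows that there is no $\frac1{2j}$-selector of dimension $j-1$ with values in $\C$. Now apply Lemma \ref{lem:selector}(2).

Part (1) gives $\pLR(\C)\le j+1$. Part (2), together with the last sentence of Lemma \ref{lem:selector}, gives $\pLR(\C)\ge j+1$; for $j=0$ this is trivial. The final inequalities follow from Lemma \ref{lem:lambda}(3).
\end{proof}

\begin{cor}\label{cor:improper}
For all function classes $\C\subseteq\C'$ on $[n]$,
\[
1+\max_{v\,:\,\C_v\ne\emptyset}\vcdim\C_v\ \le\ \LR(\C)\ \le\ 1+\lambda(\C').
\]
\end{cor}

\begin{proof}
A proper learner for $\C'$ is a learner for $\C$, which gives the upper bound. For the lower bound, suppose $\C_v$ shatters a set $U$ of size $s\ge1$. Take $W=U\times[2]$, and let $\D$ be the class of all functions. In Theorem \ref{thm:lower}, $X$ and $Y$ are then the same $(s-1)$-sphere, namely the boundary of the cross-polytope on $W$. So $\LR(\C)\ge s+1$ by Lemma \ref{lem:selector}.
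\end{proof}

\begin{rem}\label{rem:extremal}
If $\C$ is extremal (also called ample), then so is each $\C_\tau$, and the complex of cubes contained in $\C_\tau$ is contractible of dimension $\vcdim\C_\tau$; see \cite{CCMW22}. By \cite[Proposition 4.5]{MS05}, the cubes of $\C_v$ support a free resolution of $I^\star_{\C_v}$ over every field, so $\hdim^\ZZ\C_v=\vcdim\C_v$. The two bounds in Corollary \ref{cor:improper} then agree for $\C'=\C$, and we recover the value of $\LR(\C)$ found in \cite{BHH25}.
\end{rem}

\begin{eg}
Let $\C$ consist of the $n\ge3$ indicator functions of single points. It has $\vcdim\C=1$ and $\hdim^\ZZ\C=n-1$ \cite[\S2]{CEYZ19}. Fixing one value to be $0$ leaves $n-1$ such functions, so $\lambda(\C)=n-2$ and $\pLR(\C)=n-1$. Adjoining the zero function gives an extremal class of VC dimension $1$, so $\LR(\C)=2$. The gap between the VC dimension and the homological dimension thus shows up as a cost of learning properly.
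\end{eg}

\section{Intersection-closed function classes}\label{sec:intersection}

Let $\PP$ be a nonempty family of subsets of $[n]$ that is closed under intersection, and let $\C(\PP)$ be the class of their indicator functions. For $A\subseteq B$ in $\PP$, let $m(A,B)$ be the product of all variables except the $x_{(i,1)}$ with $i\in A$ and the $x_{(i,0)}$ with $i\notin B$. Let $\overline\Delta_{[A,B]}$ be the order complex of the open interval $(A,B)$. The \emph{rank} of $[A,B]$ is the length of its longest chain.

\begin{thm}[{\cite[Theorems 4.4 and 5.5]{CEYZ19}}]\label{thm:CEYZ}
The Betti numbers of $I^\star_{\C(\PP)}$ vanish outside the degrees $m(A,B)$. For $A\subsetneq B$ in $\PP$ and $i\ge1$,
\[
\beta_{i,m(A,B)}\big(I^\star_{\C(\PP)}\big)=\dim_\kk\Ht_{i-2}(\overline\Delta_{[A,B]};\kk),
\]
and the degrees $m(A,A)$ are those of the minimal generators. If every open interval of $\PP$ is Cohen--Macaulay, then $\beta_{i,m(A,B)}$ is the absolute value of the M\"obius function $\mu_\PP(A,B)$ when $i=\rank[A,B]$, and is zero otherwise.
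\end{thm}

The monomial $m(A,B)$ is the product of all the variables exactly when $(A,B)=(\emptyset,[n])$. So Theorem \ref{thm:main} and Lemma \ref{lem:lambda}(2) give the following.

\begin{cor}\label{cor:poset}
The number $\pLR(\C(\PP))-1$ is the largest $i\ge1$ such that $\Ht_{i-2}(\overline\Delta_{[A,B]};\kk)\ne0$ for some field $\kk$ and some $A\subsetneq B$ in $\PP$ with $(A,B)\ne(\emptyset,[n])$. It is $0$ if there is no such $i$. In particular it is at most the largest rank of an interval other than $[\emptyset,[n]]$.
\end{cor}

\subsection{Matroids}

\begin{cor}\label{cor:matroid}
Let $\C$ be the class of indicator functions of the flats of a matroid of rank $r$ on $[n]$. Then
\[
\LR(\C)=\pLR(\C)=\begin{cases} r+1&\text{if the matroid has a loop,}\\ r&\text{otherwise.}\end{cases}
\]
\end{cor}

\begin{proof}
The lattice of flats has rank $r$. If there is no loop, it is the interval $[\emptyset,[n]]$, and all its other intervals have rank at most $r-1$. So the upper bounds follow from Corollary \ref{cor:poset}.

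For the lower bounds, note that a basis $B$ is shattered by the closures of its subsets. If $i$ is a loop, then $\C_{(i,1)}=\C$ shatters $B$. If there is no loop, pick $i\in B$; then $\C_{(i,1)}$ shatters $B\setminus\{i\}$. Apply Corollary \ref{cor:improper}.
\end{proof}

\subsection{Polyhedral cell complexes}

\begin{cor}\label{cor:cell}
Let $\PP$ be the face poset of a polyhedral cell complex of dimension $d$ with vertex set $[n]$, including the empty face. Then $\pLR(\C(\PP))=d+1$ if the complex consists of the faces of a single polytope, and $\pLR(\C(\PP))=d+2$ otherwise.
\end{cor}

\begin{proof}
Each interval of rank $i\ge1$ is the face lattice of a polytope, so its open part has order complex a sphere of dimension $i-2$. The intervals of largest rank are the $[\emptyset,F]$ with $\dim F=d$, and they have rank $d+1$. One of them equals $[\emptyset,[n]]$ exactly when the complex is a single polytope, and in that case the other intervals have largest rank $d$. Apply Corollary \ref{cor:poset}.
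\end{proof}

\subsection{Torsion}

The maximum over fields in Theorem \ref{thm:main} cannot be dropped.

\begin{eg}\label{eg:torsion}
For a prime $q$, let $\Gamma_q$ be a triangulation of a disc whose boundary is attached to a circle by a map of degree $q$. Then $\Ht_2(\Gamma_q;\kk)\ne0$ exactly when $\kk$ has characteristic $q$. Let $[n]$ be the vertex set of $\Gamma_q$, let $\PP$ consist of $[n]$ and all faces of $\Gamma_q$, and put $\mathtt T_q:=\C(\PP)$.

We apply Theorem \ref{thm:CEYZ}. The intervals between two faces are Boolean of rank at most $3$, and those of rank $3$ give nonzero Betti numbers $\beta_3$. For a face $A$, the complex $\overline\Delta_{[A,[n]]}$ is the barycentric subdivision of $\lk_{\Gamma_q}A$. It has dimension at most $1$ unless $A=\emptyset$, in which case it subdivides $\Gamma_q$. Therefore
\[
\hdim^\kk\mathtt T_q=\begin{cases}4&\text{if $\kk$ has characteristic $q$,}\\ 3&\text{otherwise.}\end{cases}
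\]
\end{eg}

\section{Applications to computer science}\label{sec:cs}

\subsection{Conjunctions}\label{sub:conj}

Here the domain is the set $[2]^d$ of binary strings, with $d\ge1$, and the classes are those of \cite[\S6]{CEYZ19}.

\begin{cor}
The numbers $\LR(\C)$ and $\pLR(\C)$ are both equal to
\begin{enumerate}
\item $d+1$, for conjunctions of literals;
\item $d+1$, for conjunctions of parity functions, that is, indicator functions of subspaces of $\FF_2^d$;
\item $\sum_{i=0}^k\binom di$, for conjunctions of polynomials over $\FF_2$ of degree at most $k$.
\end{enumerate}
\end{cor}

\begin{proof}
(1) This is the class of faces of the $d$-cube, so $\pLR(\C)=d+1$ by Corollary \ref{cor:cell}. The conjunctions that accept the all-ones string shatter its $d$ neighbors, so $\LR(\C)\ge d+1$ by Corollary \ref{cor:improper}.

(2) These are the flats of the matroid of all vectors in $\FF_2^d$. It has rank $d$, and the zero vector is a loop. Apply Corollary \ref{cor:matroid}.

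(3) These are the flats of the matroid that represents each string by the vector of values of the squarefree monomials of degree at most $k$. Its rank is $\sum_{i=0}^k\binom di$, and it has no loop because of the constant monomial. Apply Corollary \ref{cor:matroid}.
\end{proof}

\subsection{Products}

For classes $\C$ and $\D$ on disjoint domains, the \emph{product} $\C\times\D$ consists of all functions on the union of the domains whose two restrictions lie in $\C$ and $\D$. We write $\C^m$ for the product of $m$ copies of $\C$.

\begin{thm}\label{thm:product}
Every function class satisfies $\lim_{m\to\infty}\pLR(\C^m)/m=\hdim^\ZZ\C$. On the other hand, for each $m\ge1$ there are classes $\C,\D$ with $\pLR(\C),\pLR(\D)\ge 4m$ and $\pLR(\C\times\D)\le 7m+1$.
\end{thm}

\begin{proof}
The suboplex of $\C\times\D$ is the join of $\Diamond_\C$ and $\Diamond_\D$, and its induced subcomplexes are the joins of induced subcomplexes. By the K\"unneth formula for joins,
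\[
\hdim^\kk(\C\times\D)=\hdim^\kk\C+\hdim^\kk\D
\]
for every field $\kk$. Hence $\hdim^\ZZ\C^m=m\hdim^\ZZ\C$, and the first claim follows from Theorem \ref{thm:main}.

For the second, take $\C=\mathtt T_2^m$ and $\D=\mathtt T_3^m$ from Example \ref{eg:torsion}. Then $\hdim^\ZZ\C=\hdim^\ZZ\D=4m$. No field has characteristic both $2$ and $3$, so $\hdim^\ZZ(\C\times\D)=7m$. Apply Theorem \ref{thm:main} again.
\end{proof}

The second statement has the same source as Pontryagin's two surfaces whose product has dimension three \cite{Pon30}.

\subsection{Improper learning of partial functions}

A \emph{partial function class} \cite{AHHM21} is a nonempty set $\C$ of partial functions from $[n]$ to $[2]$, not all empty. Let $\Diamond_\C$ be the complex generated by their graphs, and call the points of $|\Diamond_\C|$ realizable. Definition \ref{defn:LR} and Lemma \ref{lem:selector} carry over without change.

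For proper learning, the learner returns a facet of $\Diamond_\C$, and an undefined value counts as an error. The proofs in \S\ref{sec:lower} and \S\ref{sec:upper} do not use that the facets are total functions. They therefore give
\[
\pLR(\C)=1+\max_{v,\,\kk}L_\kk(\lk v),
\]
which is computable. For learners that may return arbitrary total functions, the situation is different. We use the following theorem of \v Cadek, Kr\v c\'al, Matou\v sek, Vok\v r\'\i nek and Wagner.

\begin{thm}[{\cite[Theorem 1.1]{CKMVW14}}]\label{thm:CKMVW}
There is a triangulation $Y$ of the $2$-sphere for which the following problem is algorithmically unsolvable. Given finite simplicial complexes $A\subseteq X$ and a simplicial map $f:A\to Y$, decide whether $f$ extends to a continuous map $|X|\to|Y|$.
\end{thm}

\begin{thm}\label{thm:undecidable}
No algorithm decides whether a given finite class $\C$ of partial functions has $\LR(\C)\le3$.
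\end{thm}

\begin{proof}
Let $O$ be the suboplex of the class of all functions $[3]\to[2]$. It is the boundary of an octahedron. Let $(X,A,f)$ be an instance of the problem in Theorem \ref{thm:CKMVW}. Fix a simplicial homotopy equivalence from an iterated barycentric subdivision of $Y$ to $O$. After subdividing $X$ and composing with this map, we may assume that $Y=O$. This does not change the answer, because extendability depends only on the homotopy class of $f$.

\emph{The class.} Take the vertices of $X$ and $O$ to be disjoint. Let $M$ be the complex generated by $O$ and the sets $\sigma\cup f(\sigma)$ for $\sigma\in A$, and put $Z:=X\cup M$. Then $X\cap M=A$, and $O$ is an induced subcomplex of $Z$. The simplicial map $\pi:M\to O$ that equals $f$ on $A$ and the identity on $O$ is homotopic to the identity of $|M|$ along straight lines. If $f$ extends to $|X|$, then the extension and $\pi$ together form a retraction $|Z|\to|O|$. Conversely, a retraction $r$ satisfies $r|_A\simeq r\circ f=f$, so $f$ extends by the homotopy extension property. Thus $f$ extends if and only if $|O|$ is a retract of $|Z|$.

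Introduce a new input $i_x$ for each vertex $x$ of $X$, and identify $x$ with $(i_x,1)$. The facets of $Z$ are then partial functions, and they form a class $\C$ with $\Diamond_\C=Z$. It remains to show that $\LR(\C)\le3$ if and only if $|O|$ is a retract of $|Z|$.

\emph{From a retraction to a learner.} Let $r:|Z|\to|O|$ be a retraction and let $\varepsilon\in(0,1/2]$. The vertex links of $O$ are circles. So the proof of Theorem \ref{thm:main} gives an $\varepsilon$-selector $\alpha_O$ of dimension $2$ on $|O|$. Extend each function on $[3]$ by the value $1$ on all new inputs. For $p\in|Z|$ write $p=p'+p''$, where $p'$ is the part on the vertices of $O$, and let $s=\|p'\|_1$. Define a continuous map $\theta:|Z|\to|Z|$ by
\[
\theta(p):=\begin{cases} p'/s&\text{if }s\ge\varepsilon,\\[2pt] \dfrac{p'}{\varepsilon}+\Big(1-\dfrac s\varepsilon\Big)\dfrac{p''}{1-s}&\text{if }s\le\varepsilon.\end{cases}
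\]
Let $g\in\supp\alpha_O(r(\theta(p)))$. This function makes no error on $p''$. If $s<\varepsilon$, then $\err_p(g)\le s<\varepsilon$. If $s\ge\varepsilon$, then $r(\theta(p))=p'/s$, and so $\err_p(g)=s\err_{p'/s}(g)<\varepsilon$. Hence $\alpha_O\circ r\circ\theta$ is an $\varepsilon$-selector of dimension $2$. By Lemma \ref{lem:selector}(1), $\LR(\C)\le3$.

\emph{From a learner to a retraction.} If $\LR(\C)\le3$, then Lemma \ref{lem:selector}(2) gives a $\frac14$-selector $\alpha$ of dimension $2$ on $|Z|$. Identify $|O|$ with the unit $\ell_1$-sphere in $\RR^3$, by sending $(i,1)$ and $(i,0)$ to the $i$th basis vector and its negative. For a total function $g$, let $s_g:=(2g(i)-1)_{i\in[3]}\in\RR^3$. Then $\langle p,s_g\rangle=1-2\err_p(g)$ for $p\in|O|$. Choose vectors $s'_g$ with $\|s'_g-s_g\|_\infty<1/2$ such that any three of them are linearly independent, and put
\[
F(p):=\sum_g\alpha(p)_g\,s'_g\qquad(p\in|Z|).
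\]
At most three terms are nonzero, so $F$ never vanishes. For $p\in|O|$ we have $\langle p,F(p)\rangle>0$, so the segment from $p$ to $F(p)$ avoids the origin. Therefore $F/\|F\|_1:|Z|\to|O|$ restricts on $|O|$ to a map homotopic to the identity. By the homotopy extension property, $|O|$ is a retract of $|Z|$.
\end{proof}

\end{document}
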